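\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark-final}{Final remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Smoothness and convexity of micro-transitive norms]{An elementary proof that micro-transitive norms are uniformly smooth and uniformly convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

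\begin{abstract}
Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'{\i}n proved that uniformly micro-semitransitive Banach spaces, and so all micro-transitive ones, are uniformly smooth and have a modulus of convexity of power type. We give a one-page proof which uses only the triangle inequality and the existence of norming functionals. It also yields more: both moduli are of power type $2$, so all these spaces are isomorphic to Hilbert spaces. Short proofs of the results of the same authors on duality, $L_p(\mu)$ spaces and separable subspaces are included.
\end{abstract}

\maketitle

\section{Introduction}

A topological group acts \emph{micro-transitively} on a space if each neighborhood of the identity moves each point over a whole neighborhood of that point. A norm is called \emph{micro-transitive} if its surjective linear isometries, with the operator norm topology, act in this way on the unit sphere. Hilbertian norms are the only known examples. The interest of the notion comes from Mazur's rotation problem, on whether a separable Banach space with isometries acting transitively on the sphere must be a Hilbert space; see the survey \cite{CFR}.

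Micro-transitive norms were studied by Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite{CDKKLM}, together with the larger class of \emph{uniformly micro-semitransitive} norms, for which contractions take the place of isometries (Definition~\ref{def:umst}). Their central result is that these norms are uniformly smooth and uniformly convex, with a modulus of convexity of power type \cite[Corollaries 2.13 and 2.14(c)]{CDKKLM}. They obtain smoothness from the Bishop--Phelps--Bollob\'as theorem and its pointwise version, and convexity from the existence of extreme points in the balls of ultrapowers. The power type comes from two further theorems on norm-attaining operators, one for uniformly convex domains and one from \cite{DKKLM}.

Becerra Guerrero and Rodr\'{\i}guez-Palacios \cite{BRP} obtained uniform smoothness and uniform convexity under weaker hypotheses. We know their work only through the accounts in \cite{CDKKLM,Wheeling,Dynamics}, and we do not claim to recover its most general statements. Moduli of power type $2$ are known in finite dimensions \cite[Proposition 3.1]{Dynamics}, and for spaces assumed to be isomorphic to a Hilbert space \cite[Corollary 2.14 and Proposition 3.4]{CDKKLM}. Such an isomorphism was obtained under an extra condition on two-dimensional subspaces and quotients in \cite[Proposition 3.5]{CDKKLM}. It was also obtained in \cite[Section 2]{Wheeling} when, for some $\Lambda<3$, any two unit vectors $x,y$ are joined by an isometry within $\Lambda\|x-y\|$ of the identity.

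In Section~\ref{sec:main} we prove the central result of \cite{CDKKLM} directly from the definition, with explicit constants. There are two independent observations. For smoothness, the second differences of the norm along a line telescope, so one of them is small, and a contraction carries this bound to the point we want. For convexity, a contraction which pushes an inner point of a chord to an endpoint also pushes that endpoint outwards, and so produces a longer chord in a slightly deeper slice of the ball.

Moving a good point around the sphere is an old device. It was used with isometries by Finet \cite{Finet}, and with contractions in \cite{CDKKLM,Wheeling,Dynamics}. Here it is applied one direction at a time, and the resulting error is absorbed as in the usual proof of the open mapping theorem.

Section~\ref{sec:further} is not needed for the main theorem. There we improve the exponent of convexity to $2$ and deduce that every uniformly micro-semitransitive space is isomorphic to a Hilbert space, which to our knowledge is new. We also recover the results of \cite{CDKKLM} on duality, $L_p(\mu)$ spaces and separable subspaces.

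\subsection*{Notation and terminology}
Banach spaces are non-zero, and may be real or complex. The symbols $B_X$, $S_X$, $X^*$ and $\mathcal{L}(X)$ stand for the closed unit ball, the unit sphere, the dual and the algebra of bounded operators of $X$. The moduli of smoothness and convexity are
\begin{align*}
\rho_X(t)&=\sup\bigl\{\tfrac12(\|x+h\|+\|x-h\|)-1\colon x\in S_X,\ \|h\|\leq t\bigr\} &&(t>0),\\
\delta_X(\eps)&=\inf\bigl\{1-\tfrac12\|a+b\|\colon a,b\in B_X,\ \|a-b\|\geq\eps\bigr\} &&(0<\eps\leq2).
\end{align*}
Uniform smoothness means that $\rho_X(t)/t\to0$ as $t\to0$, and uniform convexity means that $\delta_X>0$ on $(0,2]$. Our general reference is \cite[\S 1.e]{LT}.

\section{Smoothness and convexity}\label{sec:main}

After stating the theorem, we rescale its hypothesis and then prove its two halves.

\subsection{The statement}

\begin{definition}[\cite{CDKKLM}]\label{def:umst}
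A Banach space $X$ is \emph{uniformly micro-semitransitive} if to each $\eps\in(0,2)$ there corresponds $\beta(\eps)>0$ with the following property: for all $x,y\in S_X$ with $\|x-y\|<\beta(\eps)$, some $T\in\mathcal{L}(X)$ satisfies
\[
\|T\|=1,\qquad Tx=y,\qquad \|T-\Id\|<\eps.
\]
\end{definition}

Micro-transitivity amounts to the same condition with $T$ a surjective isometry \cite[Proposition~2.1]{CDKKLM}. Indeed, that condition plainly implies micro-transitivity. Conversely, a micro-transitive action has open orbits, hence only one, because $S_X$ is connected (except in the trivial case $X=\R$). Conjugation by an isometry preserves $\|T-\Id\|$, so a number $\beta(\eps)$ that works at one point $x$ works at all of them.

\begin{theorem}\label{thm:main}
Every uniformly micro-semitransitive Banach space $X$ is uniformly smooth and uniformly convex. More precisely, if
\[
r=\frac{\min\{1,\beta(1/4)\}}{16}\qquad\text{and}\qquad q=\frac{\log 3}{\log(1+r/4)},
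\]
then
\[
\rho_X(t)\leq\frac{4t^2}{r}\quad(t>0)\qquad\text{and}\qquad
\delta_X(\eps)\geq\frac{r}{16}\Bigl(\frac{\eps}{2}\Bigr)^{q}\quad(0<\eps\leq2).
\]
\end{theorem}

We keep $X$, $r$ and $q$ fixed in this section. The hypothesis will be used only in the following form.

\begin{lemma}\label{lem:scale}
If $\|u\|\geq1/2$ and $\|u-v\|\leq2r$, there is $T\in\mathcal{L}(X)$ with
\[
Tu=v,\qquad \|T\|=\|v\|/\|u\|,\qquad \|T-\Id\|\leq1/2.
\]
\end{lemma}

\begin{proof}
The number $\lambda=\|v\|/\|u\|$ satisfies $|\lambda-1|\leq4r\leq1/4$, and
\[
\Bigl\|\frac{u}{\|u\|}-\frac{v}{\|v\|}\Bigr\|\leq\frac{\|u-v\|}{\|u\|}+|\lambda-1|\leq8r<\beta(1/4).
\]
Take a norm-one operator $T_0$ within $1/4$ of $\Id$ which sends $u/\|u\|$ to $v/\|v\|$, and put $T=\lambda T_0$.
\end{proof}

\subsection{Uniform smoothness}

\begin{proof}[Proof of the estimate for $\rho_X$]
Write $\Delta(y,h)=\|y+h\|+\|y-h\|-2\|y\|$, a convex function of $h$. Fix $x\in S_X$ and $t>0$, and let
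\[
M=\sup\{\Delta(x,h)\colon\|h\|\leq t\}\leq2t.
\]
Given $h$ with $\|h\|\leq t$, put $k=2h$, $y_j=x+jk$ and $n=\lfloor r/t\rfloor$. Then
\[
\sum_{j=0}^{n}\Delta(y_j,k)=\bigl(\|y_{n+1}\|-\|y_n\|\bigr)-\bigl(\|y_0\|-\|y_{-1}\|\bigr)\leq4t.
\]
As $n+1>r/t$, some $y\in\{y_0,\dots,y_n\}$ has $\Delta(y,k)\leq4t^2/r$. Moreover $\|y-x\|\leq2r$, so $\|y\|\geq1/2$. Lemma~\ref{lem:scale} gives $T$ with $Ty=x$, $\|T\|=1/\|y\|$ and $\|k-Tk\|\leq t$. Thus
\[
\Delta(x,Tk)=\|T(y+k)\|+\|T(y-k)\|-2\leq\frac{\Delta(y,k)}{\|y\|}\leq\frac{8t^2}{r}.
\]
Since $h$ is the midpoint of $Tk$ and $k-Tk$,
\[
\Delta(x,h)\leq\tfrac12\Delta(x,Tk)+\tfrac12\Delta(x,k-Tk)\leq\frac{4t^2}{r}+\frac M2.
\]
The supremum over $h$ gives $M/2\leq4t^2/r$, and the supremum over $x$ gives $\rho_X(t)\leq4t^2/r$.
\end{proof}

\subsection{Uniform convexity}

\begin{proof}[Proof of the estimate for $\delta_X$]
Fix $x^*\in S_{X^*}$, let $f=\re x^*$, and consider the slices
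\[
\Sigma(\eta)=\{z\in B_X\colon f(z)\geq1-\eta\}\qquad(\eta>0).
\]
We claim that
\begin{equation}\label{eq:growth}
\diam\Sigma(3\eta)\geq(1+r/4)\diam\Sigma(\eta)\qquad(0<\eta\leq r/8).
\end{equation}
Let $a,b\in\Sigma(\eta)$ and $w=ra+(1-r)b$. Then $\|w\|\geq f(w)\geq1-\eta$ and $\|w-b\|\leq2r$. Lemma~\ref{lem:scale} gives $T$ with $Tw=b$, $(1-\eta)\|T\|\leq1$ and $\|T-\Id\|\leq1/2$. Consider the points
\[
a'=(1-\eta)a\qquad\text{and}\qquad b'=(1-\eta)Tb
\]
of $B_X$. Both lie in $\Sigma(3\eta)$. This is clear for $a'$. For $b'$, apply $(1-\eta)f$ to $b=rTa+(1-r)Tb$ to get
\[
1-2\eta\leq(1-\eta)f(b)\leq r+(1-r)f(b'),
\]
whence $f(b')\geq1-2\eta/(1-r)\geq1-3\eta$. Next, $Tb=b+rT(b-a)$, so
\[
\|b'-a'\|=(1-\eta)\|(\Id+rT)(b-a)\|\geq(1-\eta)(1+r/2)\|b-a\|\geq(1+r/4)\|b-a\|.
\]
This proves \eqref{eq:growth}.

Given any $\eta>0$, let $m\geq0$ be the least integer with $3^m\eta>r/8$. Recall that $1+r/4=3^{1/q}$. Using \eqref{eq:growth} $m$ times we get $2\geq\diam\Sigma(3^m\eta)\geq3^{m/q}\diam\Sigma(\eta)$, and therefore
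\begin{equation}\label{eq:slice}
\diam\Sigma(\eta)\leq2(8\eta/r)^{1/q}.
\end{equation}

Finally, let $a,b\in B_X$ with $\|a-b\|\geq\eps$, and put $\delta=1-\frac12\|a+b\|$. If $x^*$ is chosen with $x^*(a+b)=\|a+b\|$, then $a,b\in\Sigma(\eta)$ for every $\eta>2\delta$. By \eqref{eq:slice}, $\eps\leq2(16\delta/r)^{1/q}$, which is the required estimate.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Further results}\label{sec:further}

We begin with duality. The statement and the argument are those of \cite[Proposition 3.4]{CDKKLM}; we repeat them to keep track of the constants.

\begin{proposition}\label{prop:dual}
Uniform micro-semitransitivity and micro-transitivity pass from $X$ to $X^*$ and from $X^*$ to $X$. The value $\beta(1/4)$ for $X^*$ can be chosen to depend only on the value $\beta(1/4)$ for $X$.
\end{proposition}

\begin{proof}
Uniformly convex Banach spaces are reflexive (Milman--Pettis). So in either direction $X$ is reflexive, and it is enough to pass from $X$ to $X^*$. Given $\eps$, choose $\eta>0$ with $2(8\eta/r)^{1/q}<\beta(\eps)$. Let $x^*,y^*\in S_{X^*}$ satisfy $\|x^*-y^*\|<\eta$, and take $x,y\in S_X$ with $x^*(x)=y^*(y)=1$. Both points lie in the slice $\Sigma(\eta)$ defined by $x^*$, so $\|x-y\|<\beta(\eps)$ by \eqref{eq:slice}. Let $T$ have norm one, with $Ty=x$ and $\|T-\Id\|<\eps$. Then $T^*x^*$ and $y^*$ are both norming functionals for $y$, so they coincide by smoothness. Hence $T^*$ is the operator we need, and it is a surjective isometry whenever $T$ is.
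\end{proof}

The quadratic bound for smoothness can now be applied to the dual.

\begin{theorem}\label{thm:two}
If $X$ is uniformly micro-semitransitive, there is $c>0$, depending only on $\beta(1/4)$, such that $\delta_X(\eps)\geq c\,\eps^2$ for $0<\eps\leq2$. Moreover, $X$ is isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dual} and Theorem~\ref{thm:main}, $\rho_{X^*}(t)\leq Kt^2$, where $K$ depends only on $\beta(1/4)$. We use Lindenstrauss' duality computation. Let $a,b\in B_X$ with $\|a-b\|\geq\eps$, and let $x^*,y^*\in S_{X^*}$ be norming functionals for $a+b$ and $a-b$. For $t>0$,
\[
\|a+b\|+t\eps\leq\re\bigl[(x^*+ty^*)(a)+(x^*-ty^*)(b)\bigr]\leq2+2Kt^2.
\]
The choice $t=\eps/(4K)$ gives $\delta_X(\eps)\geq\eps^2/(16K)$.

The last assertion follows from two classical theorems. A Banach space with $\rho_X(t)\leq Ct^2$ and $\delta_X(\eps)\geq c\,\eps^2$ has type $2$ and cotype $2$ \cite[Theorem 1.e.16]{LT}, and a Banach space of type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kwapien}.
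\end{proof}

Theorem~3.1 of \cite{CDKKLM} can be read off from these estimates.

\begin{corollary}
Let $1\leq p\leq\infty$. The space $L_p(\mu)$ is uniformly micro-semitransitive (equivalently, micro-transitive) exactly when $p=2$ or its dimension is one.
\end{corollary}

\begin{proof}
The one-dimensional case is trivial. Otherwise $X=L_p(\mu)$ contains disjointly supported unit vectors $u,v$. If $p<2$, the vectors $u\pm tv$ give $\rho_X(t)\geq(1+t^p)^{1/p}-1$, which is not $O(t^2)$. If $2<p<\infty$, the vectors $(1-t^p)^{1/p}u\pm tv$ give $\delta_X(2t)\leq1-(1-t^p)^{1/p}=o(t^2)$. If $p=\infty$, the vectors $u\pm v$ give $\delta_X(2)=0$. So Theorems~\ref{thm:main} and~\ref{thm:two} exclude every $p\neq2$.

For $p=2$ we use the familiar rotation. Given $x,y\in S_X$, write $y=ax+bz$ with $z$ a unit vector orthogonal to $x$. Let $Tx=y$ and $Tz=-\bar bx+\bar az$, and let $T$ be the identity on $\{x,z\}^\perp$. Then $T$ is unitary and $\|T-\Id\|=\|x-y\|$.
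\end{proof}

We close with \cite[Theorem 2.6]{CDKKLM}, which is independent of the above. The proof is the original one, except that its two limiting processes are merged into one two-sided product.

\begin{theorem}
In a uniformly micro-semitransitive (respectively, micro-transitive) Banach space $X$, each separable subspace $Y$ lies in a closed separable subspace with the same property.
\end{theorem}

\begin{proof}
Whenever $m\geq2$ and $x,y\in S_X$ satisfy $\|x-y\|<\beta(2^{-m})$, fix a norm-one operator (respectively, a surjective isometry) $T_{x,y,m}$ within $2^{-m}$ of $\Id$ which sends $x$ to $y$. We may assume that $Y\neq\{0\}$. Put $Z_0=\overline{Y}$. Given $Z_n$, choose a countable dense subset $D_n$ of $S_{Z_n}$ containing the sets chosen before. Let $Z_{n+1}$ be the closed span of $Z_n$ and its images under all the $T_{x,y,m}$ with $x,y\in D_n$. Then $Z=\overline{\bigcup_nZ_n}$ is separable, $D=\bigcup_nD_n$ is dense in $S_Z$, and $Z$ is invariant under all the $T_{x,y,m}$ with $x,y\in D$.

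Let $m\geq2$ and $x,y\in S_Z$ with $\|x-y\|<\beta(2^{-m})$. Choose points $z_j\in D$ ($j\in\mathbb{Z}$), close to $x$ for $j\leq0$ and close to $y$ for $j\geq1$, so that
\[
\lim_{j\to-\infty}z_j=x,\qquad\lim_{j\to+\infty}z_j=y,\qquad\|z_j-z_{j+1}\|<\beta(2^{-m-|j|}).
\]
Put $T_j=T_{z_j,z_{j+1},m+|j|}$. These operators have norm one and $\sum_j\|T_j-\Id\|\leq3\cdot2^{-m}$. Hence the products $T_NT_{N-1}\cdots T_{-N}$ converge in norm to a contraction (respectively, an isometry) $T$, with $T(Z)\subset Z$ and $\|T-\Id\|\leq3\cdot2^{-m}<1$. The $N$-th product sends $z_{-N}$ to $z_{N+1}$, so $Tx=y$. Finally, $T|_Z$ maps $Z$ onto $Z$ by the Neumann series. As $m$ is arbitrary, $Z$ has the required property.
\end{proof}

\begin{remark-final}
In Theorem~\ref{thm:two}, ``isomorphic'' cannot be replaced by ``isometric'', since every $C^2$ norm on the plane whose sphere has positive curvature everywhere is uniformly micro-semitransitive \cite[Theorem 4.2]{Dynamics}. Our arguments do not decide whether a \emph{micro-transitive} norm must be Hilbertian. They reduce that question to equivalent norms on Hilbert spaces.
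\end{remark-final}

\end{document}
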